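\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ti}{\mathrm i}
\newcommand{\Gampq}{\Gamma_{\!\!p,q}}
\newcommand{\thp}{\theta_{p}}
\newcommand{\dup}{\textup{d}}
\newcommand{\T}{\mathbb T}
\newcommand{\uu}{\mathbf u}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Commuting $Q$-operators determine the Ruijsenaars model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rains and Rosengren proved that the $Q$-operators of the elliptic Ruijsenaars model commute. We prove a converse. We replace the elliptic gamma functions in the kernel and the weight by two unknown functions. We then show that commutativity for two particles forces the operators to be those of the Ruijsenaars model or one of its limits, so that they commute for any number of particles. This holds if the kernel has a single power singularity on the outer boundary of its annulus of definition. For positive kernels and analytic weights of matrix model type, it holds with no assumption on singularities. In the language of gauge theory, $S$-duality determines the single-letter indices.
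\end{abstract}

\maketitle

\section{Introduction}

The Ruijsenaars model \cite{ru87} is an integrable system of $n$ relativistic quantum particles, depending on three parameters $p$, $q$ and $t$. Its kernel functions \cite{ru06} give rise to integral operators $Q_c$, and Rains and Rosengren \cite{rr} proved that $[Q_c,Q_d]=0$. This identity had been conjectured by Gadde, Rastelli, Razamat and Yan \cite{grry} as a consequence of $S$-duality for the $\mathrm{SU}(n)$ gauge theory with $2n$ flavours. For $n=2$ it is a theorem of van de Bult \cite{vdb}, and expresses the associativity of the topological field theory of \cite{gprr}.

The operators in question have the shape
\begin{equation}\label{qop}
(Q_cf)(\mathbf y)=\int f(\mathbf x)\prod_{i,j=1}^nK(cy_j/x_i)\prod_{1\leq i<j\leq n}\Delta(x_i/x_j)\,|\dup\mathbf x|,
\end{equation}
with integration over the maximal torus of $\mathrm{SU}(n)$. This formula makes sense for any function $K$ that is holomorphic in an annulus and any weight $\Delta$ on the circle. One may therefore ask whether the elliptic gamma function is the end of the story, or whether $[Q_c,Q_d]=0$ has more general solutions. For a physicist, the Laurent coefficients of $\log K$ and $\log\Delta$ encode the single-letter indices of the hypermultiplet and the vector multiplet. The question is then how much of this information is fixed by $S$-duality alone.

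Two related problems have known answers. If $K$ is a power series, commutativity for $n=2$ implies that the polynomials with generating function $K(uz)K(u/z)$ are orthogonal. Such systems were classified by Feldheim and Lanzewizky, see \cite[\S 6.11]{aar}, and Kerov \cite{k} connected this classification with Macdonald polynomials. If one starts instead from difference operators of Ruijsenaars type, commutativity becomes a functional equation, which was solved by Byatt-Smith and Braden \cite{bb}. Neither approach applies to \eqref{qop} as it stands. A two-sided Laurent series gives no triangularity, and no difference operator is provided. We only have a non-linear integral equation for two unknown functions.

In this paper we solve that equation under either of two hypotheses. In Theorem~\ref{mt}, the weight is an arbitrary integrable function, and $(1-x)^gK(x)$ is regular on the unit circle for some exponent $g$. In Theorem~\ref{pt}, nothing is assumed about the singularities of $K$. Instead, $\log K$ has non-negative Laurent coefficients and $\Delta$ is an analytic deformation of the Weyl density. In both cases the only solutions are the Ruijsenaars kernel and three families of its limits. Thus the meromorphic continuation of $K$, the elliptic curve, the relativistic step $q$ and the relation between $K$ and $\Delta$ are all consequences of commutativity. We do not obtain a classification free of hypotheses. Some solutions that lie outside both theorems are described in \S\ref{ms}.

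In \S\ref{ws} we determine the weight and treat the case $g\neq1$, which leads to the elliptic Calogero--Sutherland model. In \S\ref{cs} we show that, for $g=1$, the integral equation continues $K$ meromorphically to $\mathbb C^\ast$. If $K$ has a pole outside the unit circle, a residue of $Q_c$ is a difference operator, and we use it in \S\ref{ss} to identify $K$. Extracting difference operators from such residues is an idea of Gaiotto, Rastelli and Razamat \cite{grr}, see also \cite[\S 6]{rr}. In those works the kernel is known in advance. If there is no such pole, we argue by growth estimates and orthogonal polynomials, see \S\ref{ns}. Theorem~\ref{pt} is proved in \S\ref{ps}.

\section{Notation}

For $|p|,|q|<1$ we put $(x;q)_\infty=\prod_{j\geq0}(1-xq^j)$ and
$$\thp(x)=(x;p)_\infty(p/x;p)_\infty,\qquad
\Gampq(x)=\prod_{j,k=0}^\infty\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx}.$$
Then $\Gampq(qx)=\thp(x)\Gampq(x)$ and, for $pq\neq0$, $\Gampq(x)\Gampq(pq/x)=1$. A sign $\pm$ in an argument indicates a product, so $K(cx^\pm)=K(cx)K(c/x)$, and $K(cx^\pm y^\pm)$ has four factors.

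The unit circle is denoted $\T$, and $\T^{n-1}$ is the set of $\mathbf x\in\T^n$ with $x_1\dotsm x_n=1$. Normalized Haar measures are written $|\dup z|$ and $|\dup\mathbf x|$. We call $f$ \emph{symmetric} if $f(z)=f(1/z)$, and we write $\partial_z=z\,\dup/\dup z$. A \emph{monomial} is a function $Cx^k$ with $C\neq0$ and $k\in\mathbb Z$.

\section{$Q$-operators with product kernels}\label{ms}

Let $K$ be holomorphic in an annulus centred at $0$. Let $\Delta$ be a symmetric integrable function on $\T$ that does not vanish almost everywhere. We say that the operators \eqref{qop} \emph{commute for $n$ particles} if
\begin{equation}\label{kcd}
\int_{\T^{n-1}}\prod_{i,j=1}^nK(cy_j/z_i)K(dz_i/x_j)\prod_{i<j}\Delta(z_i/z_j)\,|\dup\mathbf z|
\end{equation}
is invariant under $c\leftrightarrow d$, for all $\mathbf x,\mathbf y\in\T^{n-1}$ and all $c,d$ in the annulus. This property is unaffected by rescaling the argument of $K$, by multiplying $K$ with a monomial and by multiplying $\Delta$ with a constant.

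\begin{theorem}\label{mt}
Let $K$ be holomorphic for $r<|x|<1$. Assume that, for some $g$ with $\operatorname{Re}g>0$, the function $(1-x)^gK(x)$ extends holomorphically to a neighbourhood of $\T$ and is non-zero at $x=1$. Then the following are equivalent.
\begin{enumerate}[\rm(i)]
\item The operators $Q_c$ commute for two particles.
\item The operators $Q_c$ commute for any number of particles.
\item The weight $\Delta(x)$ is a constant multiple of $1/K(x^\pm)$ almost everywhere, and $K$ is a monomial times one of the functions
\begin{subequations}\label{list}
\begin{align}
\label{la}&\frac{\Gampq(x)}{\Gampq(tx)},&&0<|p|,|q|<1,\quad|pq|<|t|<1,\\
\label{lb}&\frac{(tx;q)_\infty}{(x;q)_\infty},&&|q|,|t|<1,\\
\label{lc}&\frac1{(x;q)_\infty(u/x;q)_\infty},&&|q|,|u|<1,\\
\label{ld}&\thp(x)^{-g},&&|p|<1.
\end{align}
\end{subequations}
\end{enumerate}
\end{theorem}

Here \eqref{la} is the Ruijsenaars kernel and \eqref{lb} the Cauchy kernel for Macdonald polynomials. The kernel \eqref{ld} belongs to the elliptic Calogero--Sutherland model \cite{l}. In the first three cases $g=1$. For that value, the hypothesis only says that the coefficient of $x^m$ in $K$ tends exponentially fast to a non-zero limit as $m\to+\infty$.

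Our second result derives this hypothesis from commutativity.

\begin{theorem}\label{pt}
Let
$$K(x)=\exp\Big(\sum_{k\neq0}a_kx^k\Big),\qquad\Delta(x)=(1-x)(1-1/x)e^{V(x)},$$
where the series converges in some annulus, $a_k\geq0$, $a_1>0$, and $V$ is symmetric, real-valued and real-analytic on $\T$. Assume that the operators $Q_c$ commute for two particles. Then, after rescaling its argument, $K$ satisfies the hypothesis of Theorem~\ref{mt} with $g=1$. In particular, {\rm(ii)} and {\rm(iii)} hold.
\end{theorem}

The kernel \eqref{la} has logarithm
\begin{equation}\label{logk}
\sum_{k=1}^\infty\frac{(1-t^k)\big(x^k+(pq/tx)^k\big)}{k(1-p^k)(1-q^k)},
\end{equation}
so it is of the type considered in Theorem~\ref{pt} whenever $p$, $q$ and $t$ are positive.

Some hypothesis is needed in these theorems. Commutativity is preserved if $K(x)$ and $\Delta(x)$ are replaced by $K(x^m)$ and $\Delta(x^m)$. It also survives the limit $|q|\to1$ of \eqref{la} with $t=q^m$, which gives $K(x)=1/\prod_{j=0}^{m-1}\thp(q^jx)$. These kernels have several poles on $\T$. We do not classify such solutions, nor the solutions that are holomorphic in all of $\mathbb C^\ast$.

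\begin{proof}[Proof that {\rm(iii)} implies {\rm(ii)}]
For \eqref{la}, the symmetry of \eqref{kcd} for $|pq/t|<|c|,|d|<1$ is \cite[Theorem 3.1]{rr}. Letting $p\to0$ with $t$ fixed gives \eqref{lb}, and with $u=pq/t$ fixed it gives \eqref{lc}. Vanishing parameters are included by continuity.

Next, let $0<g<1$, $t=q^g$ and $q\uparrow1$. By \eqref{logk}, the kernel tends to \eqref{ld}, locally uniformly in $|p|<|x|<1$. On $\T$, the function $1/K$ is a uniformly convergent factor times
$$\frac{(x;q)_\infty}{(tx;q)_\infty}=\sum_{k=0}^\infty x^k\prod_{j=1}^k\frac{t-q^{j-1}}{1-q^j}.$$
The coefficients with $k\geq1$ are negative, sum to $-1$ and tend to those of $(1-x)^g$. Hence the weight converges uniformly. This proves (ii) for \eqref{ld} with $0<g<1$, and analytic continuation in $g$ gives the general case.
\end{proof}

It remains to show that (i) implies (iii). From now on we assume (i), and until \S\ref{ps} we also assume the hypothesis of Theorem~\ref{mt}. We take $r\geq0$ as small as possible and write
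$$w(z)=\Delta(z^2),\qquad\langle f\rangle=\int_\T f(z)w(z)\,|\dup z|,\qquad F_c(x,y)=K(cx^\pm y^\pm).$$
Then (i) reads
\begin{equation}\label{com}
\big\langle F_c(y,z)F_d(x,z)\big\rangle=\big\langle F_c(x,z)F_d(y,z)\big\rangle.
\end{equation}
We will also use the integral
$$I(\uu)=\Big\langle\prod_{i=1}^4K(u_iz^\pm)\Big\rangle,\qquad r<|u_i|<1.$$
With $\uu=(cy,c/y,dx,d/x)$, the identity \eqref{com} takes the form
\begin{equation}\label{sym}
I(\uu)=I(\uu'),\qquad u_i'=\sqrt{u_1u_2u_3u_4}\,/u_i.
\end{equation}
The sign of the root is irrelevant, since $w$ is even. By analytic continuation, \eqref{sym} holds whenever both sides are defined.

\section{The weight and the non-relativistic case}\label{ws}

We first let $c$ approach the singularity. The following lemma is proved in the Appendix.

\begin{lemma}\label{al}
Let $f$ be symmetric and integrable on $\T$, and smooth near a point $y\in\T\setminus\{\pm1\}$. As $c\uparrow1$, the integral $\int_\T F_c(y,z)f(z)\,|\dup z|$ has an asymptotic expansion in a scale that depends only on $g$. One of its coefficients is
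\begin{equation}\label{c0}C_0K(y^{\pm2})f(y).\end{equation}
If $g\neq1$, another one is
\begin{equation}\label{c1}C_1\,\partial_z^2\big(K((yz)^\pm)f(z)\big)\big|_{z=y}+U(y)f(y).\end{equation}
Here $C_0$ and $C_1$ are non-zero constants and $U$ does not depend on $f$. If $f$ is smooth and vanishes near $\pm1$, the expansion holds uniformly for $y\in\T$.
\end{lemma}

\begin{lemma}\label{wl}
The function $K$ has no zeros on $\T\setminus\{1\}$, and $w(z)$ is a constant multiple of $1/K(z^{\pm2})$.
\end{lemma}

\begin{proof}
Integrate \eqref{com} against $\phi(x)\psi(y)$, where $\phi$ and $\psi$ are smooth, symmetric and zero near $\pm1$. Apply Lemma~\ref{al} to the $y$-integral on the left and to the $x$-integral on the right. With $M(z)=K(z^{\pm2})w(z)$, the coefficients \eqref{c0} give
$$\iint\phi(x)\psi(y)F_d(x,y)\big(M(x)-M(y)\big)\,|\dup x|\,|\dup y|=0.$$
Hence $M$ is constant almost everywhere, and the constant is not zero. A zero of $K$ on $\T\setminus\{1\}$ would make $w$ non-integrable.
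\end{proof}

From now on, $w(z)=1/K(z^{\pm2})$.

\begin{proposition}\label{dp}
Suppose that an operator $L_x=\partial_x^2+V_1(x)\partial_x+V_0(x)$ satisfies $L_xF_d=L_yF_d$ for all $x,y\in\T\setminus\{\pm1\}$ and $r<|d|<1$. Then $K$ is a monomial times \eqref{ld}.
\end{proposition}

\begin{proof}
Let $\ell(\xi)$ be the logarithmic derivative of $K(e^\xi)$. It is meromorphic in a strip around the imaginary axis. On that axis it has poles only at $2\pi\ti\mathbb Z$, with residue $-g$. Write $d=e^\xi$, $xy=e^s$, $x/y=e^{s'}$ and $\alpha_s(\xi)=\ell(\xi+s)-\ell(\xi-s)$. Then
$$\frac{\partial_xF_d}{F_d}=\alpha_s+\alpha_{s'},\qquad\frac{\partial_yF_d}{F_d}=\alpha_s-\alpha_{s'},\qquad\frac{(\partial_x^2-\partial_y^2)F_d}{F_d}=4\alpha_s\alpha_{s'}.$$
The hypothesis therefore gives $(\alpha_s+A)(\alpha_{s'}+A')=A''$, with $A$, $A'$ and $A''$ independent of $\xi$. For generic $s$ and $s'$, the pole of $\alpha_s$ at $\xi=s$ determines $A'$ and $A''$, and we obtain
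$$\alpha_s(\xi)+A=\frac{g\,\alpha_{s'}'(s)}{\alpha_{s'}(\xi)-\alpha_{s'}(s)}.$$
Differentiate in $\xi$ and let $s'\to0$. With $P=\ell'$, this gives
$$P(\xi+s)-P(\xi-s)=gP'(s)\frac{\dup}{\dup\xi}\,\frac1{P(\xi)-P(s)}.$$
We insert $P(\xi)=g\xi^{-2}+c_0+\mathcal O(\xi)$ on the right. The constant terms in $\xi$ show that $P$ is even. The terms of order $\xi^3$ show that $\wp=(P-c_0)/g$ satisfies $\wp'''=12\wp\wp'$. Thus $\wp$ is a Weierstrass function, possibly degenerate, with $2\pi\ti$ as a primitive period.

It follows that $\ell'$ and $-g(\log\thp(e^\xi))''$ differ by a constant, for some $|p|<1$. The constant is zero because $\ell$ is periodic. Hence $K\thp^g$ has constant logarithmic derivative in $\xi$, and so is a monomial.
\end{proof}

If $g\neq1$, we apply \eqref{c1} to the two sides of \eqref{com}. This produces an operator $L$ as in Proposition~\ref{dp}, and proves Theorem~\ref{mt} in that case.

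\section{Meromorphic continuation}\label{cs}

In \S\S\ref{cs}--\ref{ns} we assume that $g=1$, and normalize $K$ so that $(1-x)K(x)\to1$ as $x\to1$. By Lemma~\ref{wl}, $w$ is holomorphic near $\T$.

\begin{lemma}\label{cl}
Suppose that $K$ is meromorphic for $\varrho^{-2}<|x|<\varrho^2$, where $1<\varrho\leq\infty$. Then $I$ continues meromorphically to $\varrho^{-1}<|u_i|<\varrho$, with poles only on hypersurfaces where some $u_i$, $u_iu_j$ or $u_i/u_j$ is constant. If no $u_i$ lies on $\T$, then
\begin{equation}\label{res}
I(\uu)=I_\ast(\uu)+2\sum_{i:\,|u_i|>1}\frac{\prod_{j\neq i}K(u_ju_i^\pm)}{K(u_i^{-2})}.
\end{equation}
Here $I_\ast$ consists of the integral over $\T$ and the residues caused by those poles $a\neq1$ of $K$ for which $|a|$ lies between $1$ and some $|u_i|$. If $\varrho<\infty$, then $I_\ast$ continues meromorphically to the same region with a larger value of $\varrho$.
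\end{lemma}

\begin{proof}
When $|u_i|$ passes the modulus of a pole $a$, the poles $z=(u_i/a)^{\pm1}$ of the integrand cross $\T$. We continue $I$ by adding $\pm2$ times the residue at $z=u_i/a$. The resulting expressions fit together, as one sees near any given point by integrating over a circle of slightly different radius. Each residue is a rational expression in $K$ and its derivatives at the points $u_ju_i/a$, $au_j/u_i$ and $(u_i/a)^{\pm2}$. This proves the first claim. For $a=1$ the residue is
$$K(u_i^2)w(u_i)\prod_{j\neq i}K(u_ju_i^\pm),$$
which gives \eqref{res}.

Finally, there is a $\delta>0$ such that $\big|\log|a|\big|\geq2\delta$ for all poles $a\neq1$, and we may take $\delta<\log\varrho$. For these poles, the points just listed remain in the given annulus if $\varrho$ is replaced by $e^\delta\varrho$. So do the points $u_iz^{\pm1}$ with $z\in\T$.
\end{proof}

The identity \eqref{sym} persists as long as both $\uu$ and $\uu'$ are in this region. In particular, take $x,y\in\T$, $r<|d|<1$ and $|c|>1$. Then \eqref{sym} and \eqref{res} give
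\begin{equation}\label{key}
2K(c^2)E(c)=I_\ast(\uu')-I_\ast(\uu),
\end{equation}
where $E(c)=(D_{c,y}-D_{c,x})F_d(x,y)$ and
$$(D_{c,y}f)(y)=\frac{K(y^{-2})}{K(c^{-2}y^{-2})}f(cy)+\frac{K(y^{2})}{K(c^{-2}y^{2})}f(y/c).$$

Suppose that $E(c)$ vanishes identically in all four variables. The coefficient of $(\log c)^2$ in $D_c$ is then an operator $L$ as in Proposition~\ref{dp}, and (iii) follows. We may therefore assume that
\begin{equation}\label{en}E(c)\not\equiv0\quad\text{for generic }x,\ y,\ d.\end{equation}

The identities above express $K(c^{\pm2})$ through values of $K$ at points closer to $\T$. This is the reason for the next result.

\begin{proposition}\label{gp}
The function $K$ is meromorphic on $\mathbb C^\ast$.
\end{proposition}

\begin{proof}
Let $\varrho_-^{-2}<|x|<\varrho_+^2$ be the largest annulus of meromorphy. Put $\varrho=\min(\varrho_-,\varrho_+)>1$ and suppose that $\varrho<\infty$.

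If $\varrho=\varrho_-$, fix generic $u_2,u_3,u_4$ of modulus slightly less than $1$. We have
\begin{equation}\label{inner}
\frac2{K(u_1^{-2})}\prod_{j=2}^4K(u_ju_1^\pm)=I(\uu')-I_\ast(\uu).
\end{equation}
When $|u_1|$ is near $\varrho$, each $|u_i'|$ is near $\varrho^{1/2}$ or $\varrho^{-1/2}$. By Lemma~\ref{cl}, the right-hand side continues across $|u_1|=\varrho$, and so does the product on the left. Hence $K$ continues across $|x|=\varrho_-^{-2}$, which is a contradiction.

If $\varrho=\varrho_+<\varrho_-$, take $x$, $y$ and $d$ generic, with $|d|$ near $1$. Then $E(c)$ and the right-hand side of \eqref{key} continue across $|c|=\varrho$. By \eqref{en}, so does $K(c^2)$, which is again a contradiction.
\end{proof}

Let $R$ be the smallest modulus of a pole of $K$ in $|x|>1$, with $R=\infty$ if there is no such pole.

\begin{lemma}\label{zl}
The function $K$ has no zeros in $R^{-2}<|x|\leq1$.
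\end{lemma}

\begin{proof}
For $1<|u_1|<R$ and $r<|u_2|,|u_3|,|u_4|<1$, the function $I_\ast$ is just the integral over $\T$, and is holomorphic. By \eqref{res}, a zero of $K$ in $R^{-2}<|x|<1$ would give $I(\uu)$ a pole along a hypersurface $u_1=\text{const}$. By Lemma~\ref{cl}, $I(\uu')$ has no such pole.
\end{proof}

\section{Kernels with a pole outside the unit circle}\label{ss}

Assume that $R<\infty$, and let $1/q$ be a pole of modulus $R$. The right-hand side of \eqref{key} is holomorphic for $1<|c|<R$, so $E(c)=0$ when $c^2=1/q$. Put
$$B(x)=K(x)/K(qx),\qquad v=cd.$$
After division by $F_{d/c}(x,y)$, the equation $E(c)=0$ becomes
\begin{equation}\label{fe}
B(y^{-2})B(vyx^\pm)+B(y^2)B(vx^\pm/y)=B(x^{-2})B(vxy^\pm)+B(x^2)B(vy^\pm/x).
\end{equation}

\begin{lemma}\label{fl}
Let $B\not\equiv0$ be a meromorphic solution of \eqref{fe} on $\mathbb C^\ast$ that is not a monomial. Then its zeros and poles are simple. The poles form a subgroup $\Lambda$ of $\mathbb C^\ast$, and the zeros, if there are any, form one coset of $\Lambda$. For $\lambda\in\Lambda$, the quotient $B(\lambda x)/B(x)$ is constant. If $\Lambda=\{1\}$, then $B$ is rational.
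\end{lemma}

\begin{proof}
With $b(\xi)=B(e^\xi)$, the equation reads
\begin{multline}\label{fea}
b(s'-s)b(\xi+s)b(\xi-s')+b(s-s')b(\xi-s)b(\xi+s')\\
=b(-s-s')b(\xi+s)b(\xi+s')+b(s+s')b(\xi-s)b(\xi-s').
\end{multline}
Let $P=b'/b$, which is not constant. The derivative of \eqref{fea} at $s'=0$ gives
$$\frac{b(\xi+s)}{b(\xi-s)}=\frac{b(s)}{b(-s)}\cdot\frac{P(\xi)-P(s)}{P(\xi)-P(-s)},$$
and therefore
$$P(\xi+s)-P(\xi-s)=\frac{P'(\xi)\big(P(s)-P(-s)\big)}{\big(P(\xi)-P(s)\big)\big(P(\xi)-P(-s)\big)}.$$
Expand this in $s$, using $P(s)=-m/s+c_0+c_1s+\dotsb$. If $m=0$, the terms of order $s$ give $(P-c_0)^2=c_1$, which is impossible. If $m\neq0$, they give $m=1$. Thus $b$ has a simple pole at $0$. For $Y=P-c_0$, the terms of order $s^3$ give $Y'''=6(Y^2+c_1)Y'$. Hence $(Y')^2$ is a monic quartic polynomial in $Y$.

Let $\xi_0$ be a pole of $b$. The leading coefficient of \eqref{fea} at $\xi+s=\xi_0$ shows that $b(\xi_0+\eta)/b(\eta)$ takes the same value at $\eta=s'-s$ and $\eta=-s'-s$. It is thus constant. Conversely, any $\xi_0$ with this property is a pole. This proves the statements about poles. If $\xi_1$ is a zero, putting $\xi+s=\xi_1$ shows in the same way that $b(\xi_1+\eta)b(-\eta)$ is constant. This proves the statements about zeros.

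The function $Z=1/Y$ satisfies $(Z')^2=1+\mathcal O(Z)$, so every point where $|Y|$ is large is close to a pole of $Y$. If $\Lambda=\{1\}$, it follows that $xB'(x)/B(x)$ is bounded near $0$ and $\infty$. Hence $B$ is rational.
\end{proof}

The equation \eqref{fe} cannot detect factors such as $\theta_q(ax)$ in $K$. These are excluded by Lemma~\ref{zl}.

\begin{proof}[Proof of Theorem \ref{mt} for $R<\infty$]
The function $K$ has no poles in $1\leq|x|<1/|q|$ except $x=1$, and no zeros in $|q|\leq|x|\leq1$. So $B$ has no poles in the former annulus, except possibly $x=1$. Moreover, a pole $u$ of $K$ with $|q|<|u|<1$ gives a zero of $B$ at $u/q$, of at least the same order.

If $B$ is not a monomial, the discrete group $\Lambda$ is therefore either $p^{\mathbb Z}$ with $0<|p|\leq|q|$, or trivial. In the latter case we put $p=0$. By Lemma~\ref{fl}, $K$ has at most one pole in $|q|<|x|<1$, and that pole is simple. We now choose a comparison kernel $\tilde K$.
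\begin{itemize}
\item If $B$ is a monomial, let $\tilde K=1/\theta_q(x)$.
\item If $K$ has a pole $u$ with $|q|<|u|<1$, let $\tilde K=\Gampq(x)\Gampq(u/x)$.
\item If $K$ has no such pole but $B$ has a zero $\tau$ with $|p|<|\tau|\leq1$, use the same formula with $u=q\tau$. For $p\neq0$ such a zero always exists, because $xB'/B$ is elliptic.
\item In the remaining case, $B$ is a monomial times $(1-tx)/(1-x)$ with $|t|<1$. Let $\tilde K$ be \eqref{lb}.
\end{itemize}
Each of these kernels is in the list \eqref{list}. In the second and third case,
$$\tilde K(x)/\tilde K(qx)=\thp(u/qx)/\thp(x).$$

In every case, $\Theta=K/\tilde K$ has no zeros or poles in $|q|<|x|\leq1$. The quotient $\Theta(x)/\Theta(qx)$ has none in $\mathbb C^\ast$. By Lemma~\ref{fl}, it is rational or has an elliptic logarithmic derivative, so it is a monomial. Consequently, $h=x\Theta'/\Theta$ is holomorphic on $\mathbb C^\ast$ and $h(x)-h(qx)$ is constant. Comparing Laurent coefficients shows that $h$ is constant, so $\Theta$ is a monomial.
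\end{proof}

\section{Kernels with no pole outside the unit circle}\label{ns}

We now assume that $R=\infty$. By Lemma~\ref{zl}, $K$ has no zeros in $0<|x|\leq1$. We will show that $K$ is a monomial times \eqref{lb} or \eqref{lc} with $q=0$.

\begin{lemma}\label{rl}
If $r>0$ and $u$ is a pole of modulus $r$, then $K(u/x)/K(x)$ is a monomial. In particular, $K$ has no zeros, and its only poles are simple poles at $1$ and $u$.
\end{lemma}

\begin{proof}
Take $x\in\T$, $|c|$ and $|d|$ slightly larger than $\sqrt r$, and $y^{-2}$ near $u$. Among the components of $\uu$ and $\uu'$, only $cy$ and $dy$ are outside the annulus $r<|\cdot|<1$. By \eqref{sym} and \eqref{res},
$$K(y^{-2})\left(\frac{K(c^2)F_d(x,cy)}{K(c^{-2}y^{-2})}-\frac{K(d^2)F_c(x,dy)}{K(d^{-2}y^{-2})}\right)$$
is holomorphic there. So the bracket vanishes at $y^{-2}=u$. With $S(v)=K(v/y)/K(1/vy)$, it follows that
$$F_d(x,cy)/F_c(x,dy)=S(dx^\pm/c)$$
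is independent of $x$. Hence $vS'(v)/S(v)$ is constant, which is the first claim. The second one follows from what we know about zeros in $|x|\leq1$ and poles in $|x|>r$.
\end{proof}

\begin{lemma}\label{gl}
There is an $N$ such that $\log^+|K(x)|=\mathcal O\big(\big|\log|x|\big|^N\big)$ as $x\to0$ and as $x\to\infty$.
\end{lemma}

\begin{proof}
Since $K$ has at most two poles, we can fix a large $s_0$ and define
$$T(s)=\log s+\max_{s_0\leq|x|\leq s}\big(\log^+|K(x)|+\log^+|K(1/x)|\big).$$
Consider functions of $c$ that are holomorphic for large $|c|$ and bounded by $\exp(CT(C|c|))$ for some $C$. We call quotients of such functions \emph{small}. The small functions form a field, which contains $K(\gamma c)$ and $K(\gamma/c)$ for all $\gamma\neq0$.

A small function $f=f_1/f_2$ that is holomorphic for large $|c|$ satisfies a bound of the same type. Indeed, the mean of $\log|f_2|$ over $|c|=s$ is convex in $\log s$, hence at least $-C\log s$. So the mean of $\log^+|f|$ is $\mathcal O(T(Cs))$, and subharmonicity gives the pointwise bound.

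Use \eqref{inner} with $u_1=c\to\infty$. The term $I_\ast(\uu)$ is an integral over $\T$, and is small. The term $I(\uu')$ is such an integral plus residues coming from the simple poles of $K$. These residues are quotients of products of values $K(\gamma c^j)$ with $j\in\{0,\pm1\}$, since the $u_i'$ are proportional to $c^{\pm1/2}$. Hence $K(c^{-2})$ is small. It follows that $E(c)$ is small, and then \eqref{key} and \eqref{en} show that $K(c^2)$ is small.

We conclude that $T(s^2)\leq CT(Cs)\leq CT(s^{3/2})$ for large $s$. Iteration gives $T(s)=\mathcal O((\log s)^N)$.
\end{proof}

Near $0$ we can write $K=x^ke^{h}$, with $h$ holomorphic in a punctured disc. The bound on $\operatorname{Re}h$ from Lemma~\ref{gl} makes the singularity of $h$ removable. So $K$ is meromorphic at $0$. If $r>0$, Lemma~\ref{rl} now shows that $K$ is a monomial times $1/\big((1-x)(1-u/x)\big)$, as required.

It remains to treat the case $r=0$. After multiplication by a power of $x$, we have
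$$K(x)=\sum_{m\geq0}K_mx^m,\qquad K_0\neq0,\qquad K_m=1+\mathcal O(\eps^m)\ \text{ for every }\eps>0.$$
Define polynomials $G_m$ in $X=z+1/z$ by
\begin{equation}\label{gm}
K(uz^\pm)=\sum_mG_m(z)u^m,\qquad G_m(z)=\sum_kK_kK_{m-k}z^{m-2k}.
\end{equation}
On the right-hand side of \eqref{com}, the exponent of $y$ never exceeds that of $d$. This gives
\begin{equation}\label{orth}
\langle G_mG_aG_b\rangle=0,\qquad m>a+b.
\end{equation}
We follow the method of Feldheim and Lanzewizky. Since $w$ may be complex and some $K_m$ may vanish, an extra step is needed.

\begin{lemma}\label{sl}
The products $G_aG_b$ span $\mathbb C[X]$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be a linear functional that annihilates them. Put $\ell_0=\mathcal L(1)$ and $\ell_j=\mathcal L(z^j+z^{-j})$ for $j>0$. Then
$$\sum_{0\leq k\leq m/2}K_kK_{m-k}\ell_{m-2k}=0,\qquad m\geq0.$$
This recursion shows that $\ell_j$ grows at most exponentially. Replacing $K_{m-k}$ by $1$ therefore changes the sum by $\mathcal O(\eps^m)$, for every $\eps>0$. That is, $K(x^2)\sum_j\ell_jx^j$ is entire. As $1/K$ is holomorphic near the closed unit disc, $\ell_j$ decays exponentially. So $\mathcal L$ is integration over $\T$ against a smooth symmetric function $f$. We then have $\int_\T F_c(y,z)f(z)\,|\dup z|=0$ for $|c|<1$, and \eqref{c0} gives $f=0$.
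\end{proof}

\begin{proof}[End of the proof of Theorem \ref{mt}]
For large $m$, the polynomial $G_m$ has degree $m$. Apply Lemma~\ref{sl} to the finitely many powers of $X$ below that range. Together with \eqref{orth}, it shows that for large $m$, $G_m$ is orthogonal to all polynomials of lower degree.

By parity, we can choose $\alpha$ and $\beta$ so that $XG_m-\alpha G_{m+1}-\beta G_{m-1}$ has degree less than $m-1$. For large $m$, this polynomial is orthogonal to all polynomials of degree less than $m-1$, and to all $G_j$ with $j\geq m-1$. Hence it is zero. In terms of coefficients,
$$K_kK_{l-1}+K_{k-1}K_l=\alpha K_kK_l+\beta K_{k-1}K_{l-1},\qquad k+l=m+1.$$
For large $l$, put $\delta_l=K_{l-1}/K_l-1$. The cases $k=0$ and $k=1$ show that $\alpha-1$ and $\beta-1$ are $\mathcal O(|\delta_m|+|\delta_{m+1}|)$. The case $k=l$ then gives
$$|\delta_k|^2\leq C\max(|\delta_{2k-1}|,|\delta_{2k}|)$$
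for large $k$. After $j$ iterations, we find that $(C|\delta_k|)^{2^j}\leq C|\delta_l|$ for some $l\geq2^j$. Since $\delta_l$ decays faster than any exponential, $\delta_k=0$. Thus $(1-x)K(x)$ is a polynomial.

Suppose that its degree is $\nu+1\geq2$. Divide \eqref{key} by $c^{4\nu}$ and let $c\to\infty$. The right-hand side tends to a multiple of $\langle F_d(y,z)\rangle-\langle F_d(x,z)\rangle$, which is zero by \eqref{orth}. The left-hand side tends to a non-zero multiple of $H(y)-H(x)$, where
$$H(y)=y^{2\nu}K(y^{-2})+y^{-2\nu}K(y^2).$$
So $H$ is constant, which contradicts $H(y)\sim K_0y^{2\nu}$ as $y\to\infty$. Hence $K$ is proportional to $(1-tx)/(1-x)$, and $|t|<1$ by Lemma~\ref{zl}.
\end{proof}

\section{Positive kernels}\label{ps}

We now make the assumptions of Theorem~\ref{pt}. Write $K(x)=\sum_{m\in\mathbb Z}K_mx^m$. Then $K_m\geq0$ and $K_0>0$, and the Laurent series of $K$ and $\log K$ have the same annulus of convergence. For positive $c$ in that annulus,
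\begin{equation}\label{pos}
\log F_c(y,z)=\sum_{k\geq1}b_k(y^k+y^{-k})(z^k+z^{-k}),\qquad b_k=a_kc^k+a_{-k}c^{-k}\geq0.
\end{equation}

\begin{lemma}
The outer radius of the annulus is finite.
\end{lemma}

\begin{proof}
Suppose not. For fixed $d>0$, the function $F_d$ lies between two positive constants on $\T^2$. So \eqref{com} gives
\begin{equation}\label{har}\langle F_c(1,z)\rangle\leq C\langle F_c(y,z)\rangle,\end{equation}
with $C$ independent of $c$ and of $y\in\T$. Let $S=4\sum b_k$ and $S_1=4\sum kb_k$. As $c\to\infty$, we have $S\to\infty$ and $S_1=cS'(c)+\mathcal O(1)$.

Averaging over $y$ shows that $\sum b_k(y^k+y^{-k})^2\leq S/2$ for some $y\in\T$. For this $y$, the Cauchy--Schwarz inequality gives $\log F_c(y,z)\leq S/\sqrt2$. On the other hand, $\log F_c(1,e^{\ti\varphi})\geq S-|\varphi|S_1$. Hence the left-hand side of \eqref{har} is at least a constant times $e^S/S_1^3$. Since $\int^\infty S'S^{-2}\,\dup c<\infty$, there are arbitrarily large $c$ with $cS'\leq S^2$. This contradicts \eqref{har}.
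\end{proof}

We rescale so that the annulus is $r<|x|<1$. Thus $\limsup_{m\to\infty}K_m^{1/m}=1$. Fix $\gamma<1$ close to $1$, and then a sufficiently small $\lambda>0$. Let $\mathcal A$ be the annulus $\big|\log|z|\big|\leq3\lambda$. Let $\mathcal V$ be the span of the functions $\prod_{j=2}^4K(u_jz^\pm)$ with $u_j\in\gamma\mathcal A$. We define $G_m$ by \eqref{gm}.

\begin{lemma}\label{vl}
If $\phi\in\mathcal V$, then $\langle G_{2m}\phi\rangle=\mathcal O(e^{-6\lambda m})$ as $m\to\infty$. Moreover, every symmetric function that is holomorphic near $\mathcal A$ is a uniform limit on $\mathcal A$ of elements of $\mathcal V$.
\end{lemma}

\begin{proof}
If $u_2,u_3,u_4\in\gamma\mathcal A$ and $\gamma\leq|u_1|\leq e^{3\lambda}$, then $r<|u_i'|<1$ for all $i$. By \eqref{sym}, the Laurent series $\sum_m\langle G_m\phi\rangle u_1^m$ converges for $|u_1|=e^{3\lambda}$. This is the first claim.

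Let $\mu$ be a complex measure on $\mathcal A$ that annihilates $\mathcal V$, and put $\mu_1=K(\gamma z^\pm)\mu$. Then
$$\iint F_\gamma(\bar y,z)\,\dup\mu_1(z)\,\dup\bar\mu_1(y)=0.$$
If we expand the exponential of \eqref{pos}, the integral becomes a sum of non-negative terms. As $b_1>0$, these include a positive multiple of $|\int X^j\dup\mu_1|^2$ for each $j\geq0$, where $X=z+1/z$. So $\mu_1$ annihilates all symmetric functions holomorphic near $\mathcal A$. The same is then true for $\mu$, and the Hahn--Banach theorem gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pt}]
Let $\eps>0$ be small. Constants denoted $C$ will not depend on $\eps$. Choose $\phi\in\mathcal V$ with $|e^{V(z^2)}\phi(z)-1|\leq\eps$ on $\mathcal A$, and let $\omega_j=\omega_{-j}$ be the coefficient of $z^{2j}$ in $w\phi$. It differs from the corresponding coefficient in $2-z^2-z^{-2}$ by at most $C\eps e^{-6\lambda|j|}$. Also, $\sum_j\omega_j=0$, since $w(\pm1)=0$. With $\sigma_{m,j}=K_m^2-K_{m+j}K_{m-j}$, we thus have
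$$\langle G_{2m}\phi\rangle=\sum_j\omega_jK_{m+j}K_{m-j}=-2\sum_{j\geq1}\omega_j\sigma_{m,j}.$$
By Lemma~\ref{vl},
\begin{equation}\label{tur}
|\sigma_{m,1}|\leq C\eps\sum_{j\geq1}e^{-6\lambda j}|\sigma_{m,j}|+\mathcal O(e^{-6\lambda m}).
\end{equation}

Fix $m_0$, large in terms of $\eps$. Call $m\geq m_0$ \emph{good} if $K_{m+j}\leq K_me^{\lambda|j|}$ for all $j\in\mathbb Z$, and \emph{bad} otherwise. For good $m$, we have $K_m\geq K_0e^{-\lambda m}$ and $|\sigma_{m,j}|\leq e^{2\lambda j}K_m^2$. By \eqref{tur}, the number
$$\tau_m=\log(K_{m+1}K_{m-1}/K_m^2)$$
is then defined, and $|\tau_m|\leq C\eps$. Put $\eta_m=|\tau_m|$ for good $m$, and $\eta_m=1$ for all other integers.

If all indices strictly between $m-j$ and $m+j$ are good, then
$$K_{m+j}K_{m-j}/K_m^2=\exp\Big(\sum_{|i|<j}(j-|i|)\tau_{m+i}\Big).$$
So for every good $m$ and every $j\geq1$, we have $|\sigma_{m,j}|\leq je^{2\lambda j}K_m^2\sum_{|i|<j}\eta_{m+i}$. Inserting this in \eqref{tur} gives
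\begin{equation}\label{con}
\eta_m\leq C\eps\sum_{i\in\mathbb Z}e^{-\lambda|i|}\eta_{m+i}+\mathcal O(e^{-\lambda m}),\qquad m\text{ good}.
\end{equation}
Sum \eqref{con} over a finite interval $J$ of good indices, using $\eta\leq1$ outside $J$. For small $\eps$ and large $m_0$, we obtain
\begin{equation}\label{run}\sum_{m\in J}|\tau_m|\leq C\eps\leq\lambda/2.\end{equation}

We claim that only finitely many indices are bad. Let
$$N_m=\max_{j\in\mathbb Z}K_je^{-\lambda|j-m|},\qquad\nu_m=\log(N_{m+1}/N_m)\in[-\lambda,\lambda].$$
Then $\limsup N_m^{1/m}=1$. If $m$ is good, then $N_m=K_m$ and $\nu_m-\nu_{m-1}\geq\tau_m$. If $m$ is bad, the maximum is attained at some $j\neq m$, and so $\nu_m=\lambda$ or $\nu_{m-1}=-\lambda$.

Suppose that $\nu_m=\lambda$ for some bad $m$. By \eqref{run}, $\nu_i\geq\lambda/2$ for all $i\geq m$ before the next bad index. If such an index $m'$ exists, it must then satisfy $\nu_{m'}=\lambda$. By induction, $N_i$ grows exponentially, which is impossible. Hence $\nu_{m-1}=-\lambda$ for every bad $m$. If there were infinitely many bad indices, \eqref{run} would give $\nu_i\leq-\lambda/2$ for all large $i$. Then $N_i$ would decay exponentially, which is also impossible. This proves the claim.

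With a larger constant in the error term, \eqref{con} now holds for all $m\in\mathbb Z$. Since $\eta$ is bounded and $\eps$ is small, iterating it gives $\eta_m=\mathcal O(e^{-\lambda m/2})$. Therefore
$$\log K_m=\alpha+\beta m+\mathcal O(e^{-\lambda m/2}),\qquad m\to\infty,$$
and $\beta=0$ by our normalization. It follows that $K(x)-e^\alpha/(1-x)$ extends holomorphically across $\T$. This is the hypothesis of Theorem~\ref{mt} with $g=1$.
\end{proof}

\section*{Appendix: Expansion of the $Q$-operator at the singularity}

We prove Lemma~\ref{al}. As $c\uparrow1$, the function $F_c(y,z)$ becomes singular only at $z=y$ and $z=1/y$. The two points contribute equally. The part of the integral away from them is holomorphic at $c=1$.

Near $z=y$, put $z=ye^{\ti\varphi}$, $s=2\sin(\varphi/2)$ and $\eta=c^{-1/2}-c^{1/2}$. Then $|1-ce^{\ti\varphi}|^2=c(\eta^2+s^2)$. After inserting an even cutoff function, the local contribution is
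$$\int_{\mathbb R}\frac{a(\eta,s)}{(\eta^2+s^2)^g}\,\dup s.$$
Here $a$ is smooth and compactly supported in $s$. It is the product of $K(c(yz)^\pm)f(z)$ and a function that is independent of $y$, even in $s$ and non-zero at $(0,0)$.

For $a\in C_c^\infty(\mathbb R)$, the Mellin transform method \cite[Ch.\ III]{w} gives
$$\int_{\mathbb R}\frac{a(s)\,\dup s}{(\eta^2+s^2)^g}\sim\sum_{j\geq0}A_j\eta^{2j}+\sum_{l\geq0}\frac{\Gamma(l+\frac12)\Gamma(g-l-\frac12)}{\Gamma(g)}\,\frac{a^{(2l)}(0)}{(2l)!}\,\eta^{2l+1-2g},$$
where $\Gamma$ is Euler's gamma function. If $\Gamma(g-l-\frac12)$ is infinite, it is to be replaced by a non-zero multiple of $\log\eta$. The expansion is uniform for $a$ in bounded sets. We apply it to the Taylor expansion of $a(\eta,s)$ in $\eta$.

Consider the coefficient of $\eta^{1-2g}$, or of $\log\eta$ if $g=\frac12$. It receives no contribution from the power series terms, and is a non-zero multiple of $a(0,0)$. This gives \eqref{c0}.

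If $g\neq1$, consider the coefficient of $\eta^{3-2g}$, or of $\eta^{3-2g}\log\eta$ if $g\in\{\frac12,\frac32\}$. Again the power series terms do not contribute. The coefficient is a non-zero multiple of $a_{ss}(0,0)$ plus a multiple of $a_{\eta\eta}(0,0)$. The latter is $f(y)$ times a function independent of $f$, so we obtain \eqref{c1}.

Finally, if $f$ is smooth and vanishes near $\pm1$, the two singular points stay apart on the support of $f$. This gives the uniformity in $y$.

\end{document}
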